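\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The optimal Beckner inequality for even functions]{The optimal Beckner inequality for even functions and the global branches of axially symmetric solutions on $\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On $\mathbb{S}^n$, $n\ge2$, we maximize the exponential integral in Beckner's inequality among even functions of prescribed Paneitz energy. At every energy level, each maximizer is axially symmetric and solves the $Q$-curvature-type equation with a parameter $\alpha\in(\frac1{n+1},\frac12)$. This gives the best possible inequality between the two quantities on $\mathbb{RP}^n$, and the Chang--Yang constant $\frac12$ is its limiting slope. For small energies the same inequality holds for all functions with center of mass at the origin. When $n$ is even, we also sort the axially symmetric solutions by their number of critical latitudes and show that there are finitely many for each $\alpha\ne1$. The global bifurcation branches are disjoint, and all but one of those starting below $\alpha=1$ extend to $\alpha=0$. This answers a question of Gui, Hu and Xie.
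\end{abstract}

\maketitle

{\bf Key words}: Beckner's inequality, $Q$-curvature equation, Paneitz operator, axial symmetry, Fourier rearrangement, global bifurcation

\vskip3mm
{\bf 2020 AMS subject classification}: 53C18, 35A23, 35B06, 35B32, 35J35

\section{Introduction}

This paper concerns the $Q$-curvature-type equation
\begin{equation}\label{eq}
\alpha P_nu+(n-1)!\left(1-\frac{e^{nu}}{\int_{\Sn}e^{nu}dw}\right)=0\quad\text{on }\Sn,\qquad n\ge2 .
\end{equation}
The parameter $\alpha$ is positive and $dw$ is the uniform probability measure. The Paneitz operator $P_n$ annihilates constants and multiplies spherical harmonics of degree $\ell\ge1$ by $p_\ell=\Gamma(\ell+n)/\Gamma(\ell)$. For instance, $P_2=-\Delta$ and $P_4=\Delta^2-2\Delta$. Solutions are the critical points on $H^{n/2}(\Sn)$ of $\alpha\E-\Lambda$, where
\[
\E(u)=\frac{n}{2(n-1)!}\int_{\Sn}uP_nu\,dw,\qquad
\Lambda(u)=\ln\int_{\Sn}e^{n(u-\bar u)}dw,
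\]
and $\bar u$ is the mean of $u$.

Beckner's inequality \cite{Be} reads $\Lambda\le\E$. On the set
\[
\mathfrak L=\Big\{u\in H^{n/2}(\Sn):\int_{\Sn}e^{nu}\xi\,dw=0\Big\}
\]
the work of Chang and Yang \cite{CY87,CY95} led to the conjecture that
\begin{equation}\label{CY}
\Lambda(u)\le\tfrac12\E(u).
\end{equation}
Gui and Moradifam \cite{GM} proved it for $n=2$. For axially symmetric functions on $\mathbb S^4$, Gui, Hu and Xie \cite{GHX} obtained the coefficient $0.517$, and Li, Wei and Ye \cite{LWY} lowered it to $\frac12$. The conjecture has now been proved for all $n\ge3$ by Gui, Li, Wei and Ye \cite{GLWY}, and the corresponding rigidity theorem for \eqref{eq} is in \cite{GHLWXY}.

Inequality \eqref{CY} is strict for every nonconstant function, and near the constants the right coefficient is $\frac1{n+1}$. These two numbers are also the ends of the interval of parameters in which a branch of axially symmetric solutions was found in \cite{GHX,GHX2}. It is natural to ask how large $\Lambda$ can be at a given finite energy, and whether the axial symmetry assumed in those papers loses anything. We answer both questions for even functions, $u(-\xi)=u(\xi)$. This is Moser's class \cite{Mo} of functions on $\mathbb{RP}^n$, and it is contained in $\mathfrak L$.

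For an axially symmetric function we write $x=\xi_1$ and $u=u(x)$. Define $\Psi_n$ by the one-dimensional variational problem
\[
\Psi_n(s)=\sup\{\Lambda(u):\ u=u(x),\ u(-x)=u(x),\ \E(u)\le s\},\qquad s\ge0 .
\]

\begin{theorem}\label{main1}
Let $n\ge2$. Every even $u\in H^{n/2}(\Sn)$ satisfies
\begin{equation}\label{optimal}
\Lambda(u)\le\Psi_n(\E(u)),
\end{equation}
and equality is attained at every energy $s>0$. After a rotation, each nonconstant function giving equality is smooth, axially symmetric and nondecreasing in $|x|$. It solves \eqref{eq} for some $\alpha\in(\frac1{n+1},\frac12)$.

If $\alpha(s)$ is the parameter of any such function of energy $s$, then
\[
\Psi_n(s)=\int_0^s\alpha(t)\,dt,\qquad
\lim_{s\to0}\alpha(s)=\frac1{n+1},\qquad
\lim_{s\to\infty}\alpha(s)=\frac12 .
\]
\end{theorem}

In particular $\frac{s}{n+1}<\Psi_n(s)<\frac s2$ for $s>0$. So \eqref{optimal} strictly improves \eqref{CY} for even functions, and it cannot be improved at any energy. For small energies evenness can be dropped.

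\begin{corollary}\label{small}
There is $s_0=s_0(n)>0$ such that \eqref{optimal} holds, with the same cases of equality, for all $u\in\mathfrak L$ with $\E(u)\le s_0$.
\end{corollary}

We have not proved \eqref{optimal} on all of $\mathfrak L$ at large energies; see Section 6.

Symmetric decreasing rearrangement does not preserve evenness, so a different tool is needed. We expand $u$ in a Fourier series along the orbits of a maximal torus of $SO(n+1)$, replace the nonzero modes by their moduli, and then let the torus vary. The underlying majorant principle is due to Hardy and Littlewood \cite{HL}. Lenzmann and Sok \cite{LS} used a rearrangement in Fourier space to prove symmetry for problems of arbitrary order on $\R^d$. In our setting the coefficients are functions on the orbit space, and taking their moduli need not preserve $H^{n/2}$. We therefore compare energies on the dual side.

Our remaining results describe the axially symmetric solutions for all $\alpha>0$ when $n$ is even. Solutions that differ by a constant are identified. We write $\rho=e^{nu}/\int_{\Sn}e^{nu}dw$.

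\begin{theorem}\label{main2}
Let $n$ be even.
\begin{itemize}
\item[(1)] If $u(x)$ is a nonconstant solution of \eqref{eq}, then $u'(\pm1)\ne0$ and all zeros of $u'$ are simple.
\item[(2)] An axially symmetric solution is determined by $\alpha$ and $\rho(1)$.
\item[(3)] For each $\alpha\ne1$ there are only finitely many solutions $u(x)$.
\end{itemize}
\end{theorem}

By (1), every nonconstant axially symmetric solution lies in exactly one of the sets
\[
\cS_k^\pm=\{(\alpha,u):\ u'\text{ has exactly }k-1\text{ zeros in }(-1,1),\ \pm u'(1)>0\},\qquad k\ge1.
\]
Bifurcation from the constants occurs at $\alpha_k=n!/p_k$. Here $\alpha_1=1$ and $\alpha_2=\frac1{n+1}$. In \cite[Section 5]{GHX} it was left open whether branches from different points $\alpha_k$ can coincide, and whether the two branches from one point can coincide. Neither happens.

\begin{theorem}\label{main3}
Let $n$ be even and $k\ge2$. The two global branches $\cB_k^\pm$ issuing from $(\alpha_k,0)$ satisfy $\cB_k^\pm\setminus\{(\alpha_k,0)\}\subset\cS_k^\pm$. The parameters on $\cB_2^+\setminus\{(\alpha_2,0)\}$ fill the interval $(\frac1{n+1},\frac12)$. Every other branch $\cB_k^\pm$ contains a solution for each $\alpha\in(0,\alpha_k)$. Consequently, \eqref{eq} has at least $2k-3$ nonconstant solutions $u(x)$ when $0<\alpha<\alpha_k$.
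\end{theorem}

For $n=2$ this picture goes back to Lin \cite{Lin} and to Dolbeault, Esteban and Tarantello \cite{DET}. Separating branches by a nodal count is the method of Rabinowitz \cite{Ra}. Julio-Batalla and Petean \cite{JP} applied it to fourth order Paneitz-type equations with power nonlinearities. Our count, which works in every even order, uses Rolle's theorem as in the classical theory of two-term equations \cite{El}.

Section 2 collects known facts, two integral identities and a compactness lemma. Theorem \ref{main1} and Corollary \ref{small} are proved in Section 3, Theorem \ref{main2} in Section 4, and Theorem \ref{main3} in Section 5. Section 6 describes what remains open.

\section{Preliminaries and Integral Identities}

Integrals without a domain are over $\Sn$ with respect to $dw$. The operator
\[
Kf(\xi)=-\int\ln(1-\xi\cdot\eta)f(\eta)\,dw(\eta)
\]
has eigenvalue $(n-1)!/p_\ell$ on harmonics of degree $\ell\ge1$; see \cite[Lemma 3.2]{GLWY}. Thus \eqref{eq} is equivalent to
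\begin{equation}\label{green}
u-\bar u=\alpha^{-1}K(\rho-1).
\end{equation}
By Beckner's inequality, $e^{|u|}$ is bounded in every $L^q$, $q<\infty$, on bounded subsets of $H^{n/2}$. Since $P_n$ is elliptic, weak solutions are smooth.

For $f\in L^2$ put $I(f)=\int(f-\bar f)K(f-\bar f)$. If $\bar v=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
n\int fv\le\sqrt{2nI(f)\E(v)},
\end{equation}
with equality when $v$ is a positive multiple of $K(f-\bar f)$. If moreover $g$ is a bounded positive probability density, Jensen's inequality gives
\begin{equation}\label{gibbs}
\Lambda(v)\ge n\int gv-\int g\ln g,
\end{equation}
with equality only when $g$ is a multiple of $e^{nv}$.

We use the following known results.

\begin{theorem}\label{known}
Let $u$ solve \eqref{eq}.
\begin{itemize}
\item[(a)] If $\alpha\ne1$, then $\int\xi\rho=\int\xi u=0$ \cite[Proposition 1.5 and Section 4]{GHX}.
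\item[(b)] If $\alpha\ge\frac12$ and $\alpha\ne1$, then $u$ is constant. See \cite{GM,Lin} for $n=2$ and \cite[Theorem 1.1]{GHLWXY} for $n\ge3$.
\item[(c)] If $\alpha=1$, then $u=-\ln(1-\zeta\cdot\xi)+C$ with $|\zeta|<1$ \cite{CY97}.
\end{itemize}
\end{theorem}

Let $C_\ell(x)$ be the zonal harmonics that are orthonormal in $L^2(dw)$ and have positive leading coefficients. With $a_{-1}=0$ and
\[
a_\ell^2=\frac{(\ell+1)(\ell+n-1)}{(2\ell+n-1)(2\ell+n+1)},\qquad a_\ell>0,
\]
they satisfy the Gegenbauer recurrences
\begin{equation}\label{rec}
\begin{aligned}
xC_\ell&=a_\ell C_{\ell+1}+a_{\ell-1}C_{\ell-1},\\
(1-x^2)C_\ell'&=-\ell a_\ell C_{\ell+1}+(\ell+n-1)a_{\ell-1}C_{\ell-1}.
\end{aligned}
\end{equation}
The function $Y=(n+1)x^2-1$ is a harmonic of degree two, and $\operatorname{div}(x\nabla x)=-Y$. Hence
\begin{equation}\label{parts}
\int x(1-x^2)f'=\int fY\qquad\text{for smooth }f=f(x).
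\end{equation}

For $n=4$, the first identity below is the Pohozaev-type identity of \cite{GHX}; compare \cite{GHX2} for even $n$. The second is from \cite[Section 3]{GLWY}. We prove both for all $n\ge2$.

\begin{lemma}\label{pohozaev}
Let $u(x)$ solve \eqref{eq}. Write $G=(1-x^2)u'=\sum_jG_jC_j$ and $d\mu=\rho\,dw$. Then
\begin{equation}\label{P1}
\frac{\alpha(n-1)}2\sum_{j\ge0}\frac{\Gamma(j+n-1)}{\Gamma(j+1)}\,G_j^2=(n-1)!\,\big((n+1)\alpha-1\big)\int uY,
\end{equation}
and
\begin{equation}\label{P2}
\frac\alpha n\int Y\,d\mu=\int x^2d\mu-\frac12\iint\frac{(\xi_1-\eta_1)^2}{1-\xi\cdot\eta}\,d\mu(\xi)\,d\mu(\eta).
\end{equation}
In particular, if $u$ is nonconstant, then $(n+1)\alpha-1$ and $\int uY$ are nonzero and have the same sign.
\end{lemma}

\begin{proof}
Write $u=\sum u_\ell C_\ell$ and set
\[
r_j=\frac{\Gamma(j+n-1)}{\Gamma(j+1)},\qquad A_j=(j-1)a_{j-1}u_{j-1},\qquad B_j=(j+n)a_ju_{j+1},
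\]
so that $A_0=A_1=0$. By \eqref{rec},
\[
G_j=B_j-A_j,\qquad xP_nu=\sum_jr_j\big(jA_j+(j+n-1)B_j\big)C_j .
\]
Therefore
\[
\int xG\,P_nu=\frac{n-1}2\sum_jr_jG_j^2+\frac12\sum_jr_j(2j+n-1)(B_j^2-A_j^2).
\]
The last sum vanishes, because for every $\ell\ge1$
\[
r_{\ell-1}(2\ell+n-3)B_{\ell-1}^2=\frac{\ell(\ell+n-1)p_\ell}{2\ell+n-1}\,u_\ell^2=r_{\ell+1}(2\ell+n+1)A_{\ell+1}^2 .
\]
By \eqref{parts} we have $\int xG=\int uY$ and $\int\rho xG=\frac1n\int\rho Y$. Testing \eqref{eq} with $Y$ gives $\int\rho Y=\alpha n(n+1)\int uY$. Testing it with $xG$ now gives \eqref{P1}.

Differentiating \eqref{green}, we also obtain
\[
\alpha\int\rho xG=\iint\frac{\xi_1\big(\eta_1-\xi_1(\xi\cdot\eta)\big)}{1-\xi\cdot\eta}\,d\mu(\xi)\,d\mu(\eta).
\]
Symmetrizing the integrand in $\xi$ and $\eta$ yields \eqref{P2}.
\end{proof}

The next proof follows the argument of Brezis and Merle \cite{BM}.

\begin{lemma}\label{compact}
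Let $u_i(x)$ be solutions of mean zero with parameters $\alpha^{(i)}\ne1$, and suppose that $\alpha^{(i)}\to\alpha\in(0,\infty)\setminus\{\frac12\}$. Then $\{u_i\}$ is precompact in $C^\infty(\Sn)$.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $\mu_i=\rho_i\,dw$ converges weakly to a measure $\mu$. By \eqref{green},
\[
nu_i(\xi)=\frac{n}{\alpha^{(i)}}\int\ln\frac{2}{1-\xi\cdot\eta}\,d\mu_i(\eta)+O(1),
\]
and the kernel is nonnegative.

Suppose that $\mu(\{\xi_0\})<\alpha/2$. Choose a closed ball $D$ centered at $\xi_0$ and numbers $b>0$, $q>1$ with $\mu(D)<b$ and $qb<\alpha/2$. For large $i$, Jensen's inequality gives, on the concentric ball of half the radius,
\[
e^{qnu_i(\xi)}\le\frac{C}{\mu_i(D)}\int_D\Big(\frac2{1-\xi\cdot\eta}\Big)^{nqb/\alpha^{(i)}}d\mu_i(\eta).
\]
The exponent stays below $n/2$, so $e^{nu_i}$ is bounded in $L^q$ near $\xi_0$. If this applies at every point, then $\rho_i\le e^{nu_i}$ is bounded in some $L^q(\Sn)$ with $q>1$. By \eqref{green} the $u_i$ are then uniformly bounded, and elliptic regularity gives the conclusion.

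Otherwise $\mu(\{\xi_0\})\ge\alpha/2$ for some $\xi_0$. Since $\mu$ is axially symmetric, it has no atoms except at the poles. Now $\liminf e^{nu_i(\xi)}\ge c|\xi-\xi_0|^{-n}$, so $\int e^{nu_i}\to\infty$ by Fatou's lemma. Hence $\rho_i\to0$ in $L^1_{\rm loc}$ away from the poles. By Theorem \ref{known}(a), $\mu$ has mass $\frac12$ at each pole.

The kernel in \eqref{P2} is bounded. It equals $2$ at the pair of opposite poles, and it tends to $0$ when $\xi$ and $\eta$ approach the same pole. Passing to the limit in \eqref{P2} gives $\alpha=1-\frac12$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Fix $s>0$ and let
\[
M(s)=\sup\{\Lambda(u):\ u\text{ even},\ \E(u)\le s\}>0 .
\]
We normalize $\bar u=0$. The functional $\Lambda$ is weakly continuous on $H^{n/2}$, so a maximizer $u$ exists. The function $t\mapsto\Lambda(tu)$ is strictly convex with zero derivative at $t=0$. Hence $\E(u)=s$, and there is a Lagrange multiplier $\alpha$ with
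\begin{equation}\label{mult}
2\alpha s=\frac{d}{dt}\Big|_{t=1}\Lambda(tu)=n\int(\rho-1)u>0 .
\end{equation}
All terms in \eqref{eq} are even, so $u$ solves \eqref{eq} with this $\alpha$. In particular $u$ is smooth. Our main task is to show that it is axially symmetric.

\subsection*{Fourier series along a maximal torus}
Let $N=\lfloor\frac{n+1}2\rfloor$ and $T=(\R/2\pi\Z)^N$, with Haar probability measure $d\theta$. Given any orthonormal basis of $\R^{n+1}$, write
\[
\xi=(r_1e^{i\theta_1},\dots,r_Ne^{i\theta_N},z),
\]
where the real coordinate $z$ is present only when $n$ is even. Let $B$ be the set of unit vectors $b=(r_1,\dots,r_N,z)$ whose entries are all positive. Up to a null set, $T\times B$ is the whole sphere if $n$ is odd and the hemisphere $z>0$ if $n$ is even. There is a probability measure $db$ with positive density on $B$ such that $\int f=\int_B\int_Tf\,d\theta\,db$ for even $f$. We expand
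\[
f(\theta,b)=\sum_{m\in\Z^N}f_m(b)e^{im\cdot\theta}.
\]

Call $m$ \emph{admissible} if $n$ is even, or if $n$ is odd and $m_1+\dots+m_N$ is even. Even functions on $\Sn$ correspond exactly to the functions on $T\times B$ whose coefficients vanish at all inadmissible $m$. We use this correspondence without further comment.

On even functions, $K$ has the kernel $\kappa(\xi\cdot\eta)$, where
\[
\kappa(t)=-\tfrac12\ln(1-t^2)=\sum_{j\ge1}\frac{t^{2j}}{2j}.
\]
Therefore $(Kf)_m(b)=\int_B\kappa_m(b,b')f_m(b')\,db'$ for bounded even $f$, with
\[
\kappa_m(b,b')=\int_T\kappa\Big(\sum_jr_jr_j'\cos\theta_j+zz'\Big)e^{-im\cdot\theta}d\theta .
\]
Every power of $\sum_j r_jr_j'\cos\theta_j+zz'$ has nonnegative Fourier coefficients. Each admissible frequency occurs in some even power with a positive coefficient. For $b\ne b'$ the power series converges uniformly in $\theta$, so
\begin{equation}\label{pos}
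\kappa_m(b,b')>0\qquad\text{for all admissible }m\text{ and }b\ne b'.
\end{equation}
Since $K$ commutes with the action of $T$,
\begin{equation}\label{split}
I(f)=I(f_0)+\sum_{m\ne0}\int_B\int_B\kappa_m(b,b')f_m(b)\overline{f_m(b')}\,db\,db' .
\end{equation}

\begin{proposition}\label{phase}
Let $u$ be a maximizer for $M(s)$. For every orthonormal basis there are $\tau\in T$ and a set $A=-A\subset\Z^N\setminus\{0\}$ such that
\begin{equation}\label{form}
u(\theta,b)=u_0(b)+\sum_{m\in A}|u_m(b)|\cos\big(m\cdot(\theta-\tau)\big),
\end{equation}
and $|u_m(b)|>0$ for all $m\in A$ and $b\in B$.
\end{proposition}

\begin{proof}
Let $A=\{m\ne0:u_m\not\equiv0\}$, and define
\[
u^\sharp(\theta,b)=u_0(b)+\sum_{m\in A}|u_m(b)|e^{im\cdot\theta}.
\]
The zero mode is left unchanged. Since $u$ is smooth, the series converges absolutely and uniformly. Thus $u^\sharp$ is real, bounded, even, of mean zero, and continuous on $T\times B$. For every $b$,
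\begin{equation}\label{majorant}
\int_Te^{nu}d\theta=e^{nu_0}\sum_{j\ge0}\frac{n^j}{j!}
\sum_{\substack{m^1,\dots,m^j\in A\\ m^1+\dots+m^j=0}}u_{m^1}\cdots u_{m^j}\le\int_Te^{nu^\sharp}d\theta .
\end{equation}

Put $g=e^{nu^\sharp}/\int e^{nu^\sharp}$. Expanding the exponential shows that $g_m\ge0$ for all $m$, and that $g_m(b)>0$ whenever $u_m(b)\ne0$. For $m\ne0$ let $\omega_m=u_m/|u_m|$ where $u_m\ne0$, and $\omega_m=1$ elsewhere. Define
\[
\sigma=g_0+\sum_{m\ne0}\omega_mg_me^{im\cdot\theta}.
\]
This function is real, bounded and even. By Parseval's identity, \eqref{pos} and \eqref{split},
\begin{equation}\label{sigma}
\int\sigma u=\int gu^\sharp,\qquad I(\sigma)\le I(g).
\end{equation}
Also $n\int gu^\sharp\ge\ln\int e^{nu^\sharp}\ge\Lambda(u)>0$, so $g$ is not constant.

Choose $c>0$ such that the even function $v=cK(g-1)$ has $\E(v)=s$. Using in turn \eqref{gibbs}, the equality case of \eqref{CS}, \eqref{sigma}, \eqref{CS} and \eqref{majorant}, we find
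\begin{align*}
M(s)\ge\Lambda(v)&\ge n\int gv-\int g\ln g=\sqrt{2nsI(g)}-\int g\ln g\\
&\ge\sqrt{2nsI(\sigma)}-\int g\ln g\ \ge\ n\int\sigma u-\int g\ln g\\
&=\ln\int e^{nu^\sharp}\ge\Lambda(u)=M(s).
\end{align*}
So equality holds at each step. We draw three conclusions.

First, equality in \eqref{gibbs} gives $v=u^\sharp$ on $T\times B$, since both functions are continuous there and have mean zero. For $m\in A$ it follows that
\[
|u_m(b)|=c\int_B\kappa_m(b,b')g_m(b')\,db'>0\qquad\text{for every }b\in B .
\]
Hence also $g_m>0$ on $B$.

Second, $I(\sigma)=I(g)$. By \eqref{pos} and \eqref{split}, this forces $\omega_m$ to be constant on $B$ for each $m\in A$.

Third, equality holds in \eqref{majorant} for almost every $b$. Therefore $\omega_{m^1}\cdots\omega_{m^j}=1$ whenever $m^1,\dots,m^j\in A$ have sum zero. Since $A=-A$ and $\omega_{-m}=\overline{\omega_m}$, the map $m\mapsto\omega_m$ extends to a character of the subgroup generated by $A$. This character extends to $\Z^N$. Thus $\omega_m=e^{-im\cdot\tau}$ for some $\tau\in T$, which is \eqref{form}.
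\end{proof}

\begin{proposition}\label{axial}
Let $u$ be a maximizer for $M(s)$, and let $e\in\Sn$ be a maximum point of $u$. Then $u(\xi)=U(\xi\cdot e)$, where $U$ is even and nondecreasing on $[0,1]$.
\end{proposition}

\begin{proof}
Consider any basis in which $e=(0,b_e)\in T\times B$. The function $u(\cdot,b_e)$ attains its maximum at $\theta=0$, and all coefficients in \eqref{form} are positive. Hence $m\cdot\tau\in2\pi\Z$ for all $m\in A$, and we may take $\tau=0$. We conclude that
\begin{equation}\label{reflect}
u(-\theta,b)=u(\theta,b)\le u(0,b)\qquad\text{on }T\times B .
\end{equation}

Let $L$ be any $N$-dimensional subspace of $e^\perp$. Use an orthonormal basis of $L$ for the $N$ imaginary axes. For the remaining axes use an orthonormal basis of $L^\perp$ in which all coordinates of $e$ are positive. Then $\theta\mapsto-\theta$ is the linear map $R_L$ that equals $-1$ on $L$ and $+1$ on $L^\perp$. By \eqref{reflect}, evenness and continuity, $u\circ R_L=u$ on $\Sn$.

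Now let $a\ne a'$ be unit vectors in $e^\perp$. Since $1\le N\le n-1$, we can choose $L\subset e^\perp$ that contains $a-a'$ and is orthogonal to $a+a'$. Then $R_La=a'$ and $R_Le=e$. This proves that $u=U(\xi\cdot e)$, and $U$ is even because $u$ is.

By varying the basis we can make $b_e=(e_1,\dots,e_N,e_z)$ any point of $B$. The inequality in \eqref{reflect} says that
\[
U\Big(\sum_je_jr_j\cos\theta_j+e_zz\Big)\le U\Big(\sum_je_jr_j+e_zz\Big).
\]
Letting $b_e\to(1,0,\dots,0)$ gives $U(r\cos\theta)\le U(r)$ for all $0<r<1$ and all $\theta$. So $U$ is nondecreasing on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{axial} shows that $M=\Psi_n$. This proves \eqref{optimal}, its attainment, and the symmetry and monotonicity of the extremals.

Let $u(x)$ be an extremal of energy $s>0$ and mean zero. It is even and nonconstant, so $\alpha<\frac12$ by Theorem \ref{known}(b) and (c). The functions $u$ and $Y$ are nonconstant and nondecreasing in $|x|$, and $\int Y=0$. Chebyshev's inequality gives $\int uY>0$, and so $\alpha>\frac1{n+1}$ by Lemma \ref{pohozaev}.

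The function $t\mapsto\Psi_n(t^2)$ is the supremum of the convex functions $t\mapsto\Lambda(tv)$ over even $v$ with $\E(v)=1$. It is therefore convex. By \eqref{mult}, $2\alpha(s)\sqrt s$ is a subgradient at $t=\sqrt s$. Thus $\Psi_n$ is locally Lipschitz on $(0,\infty)$, with $\Psi_n'(s)=\alpha(s)$ almost everywhere. Since $0\le\Psi_n(s)\le s$, the integral formula follows.

As $s\to\infty$, the extremals leave every compact set, so $\alpha(s)\to\frac12$ by Lemma \ref{compact}.

To treat $s\to0$, note that a harmonic $f$ of degree $\ell\ge1$ satisfies
\begin{equation}\label{gap}
\tfrac{n^2}2\|f\|_2^2=\alpha_\ell\,\E(f).
\end{equation}
For $\bar u=0$ and $\E(u)=s\le1$ we have, for every $q<\infty$,
\begin{equation}\label{Lq}
\|u\|_q\le C_q\sqrt s,\qquad\|e^{|u|}\|_q\le C_q .
\end{equation}
Taylor's formula in \eqref{mult} gives $2\alpha s=n^2\|u\|_2^2+O(s^{3/2})$. Since $u$ is even, \eqref{gap} bounds the right side by $2\alpha_2s+O(s^{3/2})$. Hence $\alpha(s)\to\alpha_2=\frac1{n+1}$.
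\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Let $u\in\mathfrak L$ with $\bar u=0$ and $\E(u)=s\le1$. Split $u$ into its even and odd parts $u_+$ and $u_-$, and put $\delta=\E(u_-)$. Then $\E(u_+)=s-\delta$. Since $\int e^{nu_+}\ge1$, Taylor's formula, H\"older's inequality and \eqref{Lq} give
\begin{align*}
\Lambda(u)&\le\Lambda(u_+)+\int e^{nu_+}(\cosh nu_--1)\\
&\le\Psi_n(s-\delta)+\tfrac{n^2}2\|u_-\|_2^2+C\sqrt s\,\delta .
\end{align*}
In the same way, the constraint becomes
\[
0=\int\xi\,e^{nu_+}\sinh nu_-=n\int\xi u_-+O(\sqrt{s\delta}).
\]
So the degree one part of $u_-$ has squared norm $O(s\delta)$, and \eqref{gap} gives $\frac{n^2}2\|u_-\|_2^2\le(\alpha_3+Cs)\delta$. Theorem \ref{main1} gives $\Psi_n(s-\delta)\le\Psi_n(s)-\alpha_2\delta$. Therefore
\[
\Lambda(u)\le\Psi_n(s)-(\alpha_2-\alpha_3-C\sqrt s)\,\delta .
\]
Since $\alpha_3<\alpha_2$, this proves \eqref{optimal} for small $s$, and equality forces $u_-=0$.
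\end{proof}

\section{Zero Counting and Classification Result}

Throughout this section $n=2p$. On axially symmetric functions the Paneitz operator is given by \cite{GHX,GHX2}
\begin{equation}\label{ode}
P_nf=(-1)^p\big[(1-x^2)^pf'\big]^{(n-1)} .
\end{equation}
Solutions of \eqref{eq} and of its linearization are real-analytic on $\Sn$ by elliptic regularity. The axially symmetric ones are therefore analytic functions of $x$ on the closed interval $[-1,1]$. For an analytic $f\not\equiv0$, let $Z(f)$ be the number of its zeros in $[-1,1]$, counted with multiplicity.

\begin{lemma}\label{rolle}
Let $f$ be analytic on $[-1,1]$ with $f^{(j)}\not\equiv0$. Then $Z(f^{(j)})\ge Z(f)-j$. Suppose that equality holds, and let $x_0$ be a zero of $f^{(j)}$ of order $r\ge1$. If $r\ge2$ or $x_0=\pm1$, then $f$ vanishes at $x_0$ to order exactly $r+j$.
\end{lemma}

\begin{proof}
Take first $j=1$. If $f$ has no zeros, the inequality is strict. If $f$ has $\nu\ge1$ distinct zeros, then $f'$ has $Z(f)-\nu$ zeros at those points. By Rolle's theorem it also has a zero in each of the $\nu-1$ open intervals between them. In the case of equality, each interval contains exactly one zero, that zero is simple, and $f'$ has no further zeros. So a multiple zero or an endpoint zero of $f'$ is a zero of $f$ of one order higher.

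For general $j$, equality forces equality at each of the $j$ steps, and we iterate.
\end{proof}

\begin{lemma}\label{pole}
Let $\varphi\not\equiv0$ and $a>0$ be analytic on $[-1,1]$, with $P_n\varphi=a\varphi$. Then $\varphi(1)\ne0$.
\end{lemma}

\begin{proof}
The function $\varphi$ is nonconstant, since $P_n1=0$. Put $W=(1-x^2)^p\varphi'$. By \eqref{ode}, $W^{(n-1)}=(-1)^pa\varphi$. Hence
\[
Z(W^{(n-1)})=Z(\varphi)\le Z(\varphi')+1=Z(W)-(n-1),
\]
and we are in the equality case of Lemma \ref{rolle}. If $\varphi$ vanished at $1$ to order $r\ge1$, then $W$ would vanish there to order $r+2p-1$. By the definition of $W$, its order is $r+p-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Put $W=(1-x^2)^pu'$. Differentiating \eqref{eq} and using \eqref{ode}, we get
\[
(-1)^pW^{(n)}=\frac{n!}{\alpha}\,\rho\,u' .
\]
So $Z(W^{(n)})=Z(u')=Z(W)-n$, which is again the equality case of Lemma \ref{rolle}. Suppose that $u'$ has a zero of order $r$ that is either multiple or at an endpoint. Then $W$ vanishes there to order $r+2p$. But the order of $W$ is $r$ at an interior point and $r+p$ at an endpoint. So no such zero exists.

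(2) Normalize solutions by $\int e^{nu}=1$, so that $\rho=e^{nu}$. If $u$ and $\tilde u$ are solutions with the same $\alpha$, then $\varphi=u-\tilde u$ satisfies
\[
P_n\varphi=a\varphi,\qquad a=\frac{n!}\alpha\int_0^1e^{n(tu+(1-t)\tilde u)}dt>0 .
\]
By Lemma \ref{pole}, $\varphi(1)=0$ implies $\varphi\equiv0$.

(3) By Theorem \ref{known}(b) we may assume $\alpha<\frac12$. The set $\Sigma$ of normalized solutions $u(x)$ is compact by Lemma \ref{compact}. It is the zero set of the analytic map
\[
u\mapsto\alpha P_nu+(n-1)!\,(1-e^{nu})
\]
between the axially symmetric subspaces of $C^{n,1/2}(\Sn)$ and $C^{0,1/2}(\Sn)$. The derivative of this map is Fredholm of index zero. By Lemma \ref{pole}, its kernel at any point of $\Sigma$ has dimension at most one.

The Lyapunov--Schmidt reduction shows that, near each of its points, $\Sigma$ is either a single point or the zero set of one analytic function on an open arc. So $\Sigma$ is locally a single point or an open arc. The non-isolated points of $\Sigma$ thus form a compact one-dimensional manifold without boundary. If this manifold were nonempty, it would contain a circle. By (2), $u\mapsto u(1)$ would map that circle continuously and injectively into $\R$, which is impossible. Hence $\Sigma$ is discrete, and therefore finite.
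\end{proof}

\section{Bifurcation}

Let $n$ be even and $\lambda=1/\alpha$. Let $X$ be the space of continuous axially symmetric functions of mean zero. Equation \eqref{green} takes the form
\begin{equation}\label{fixed}
u=\lambda nKu+H(\lambda,u),\qquad(\lambda,u)\in\R\times X .
\end{equation}
The map $H$ is smooth and compact, and $H=O(\|u\|^2)$ locally uniformly in $\lambda$. The characteristic values of $nK$ on $X$ are the numbers $\lambda_k=1/\alpha_k$. They are simple, with eigenfunctions $C_k$. Testing the equation with $u$ shows that it has no nonzero solution for $\lambda\le0$. In this section we label points by $\lambda$ instead of $\alpha$.

Let $\cS$ be the closure of the set of nonzero solutions of \eqref{fixed}. We recall the following result; see \cite[Theorem 1.7]{CR} and \cite[Theorem 2]{Da}.

\begin{theorem}\label{dancer}
Near $(\lambda_k,0)$, the set $\cS$ is a curve
\[
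\big(\lambda(\varepsilon),\,\varepsilon C_k+o(\varepsilon)\big),\qquad\lambda(0)=\lambda_k .
\]
The component of $\cS$ containing $(\lambda_k,0)$ is the union of two continua $\cB_k^+$ and $\cB_k^-$, which continue the half-curves $\varepsilon>0$ and $\varepsilon<0$. Either both continua are unbounded, or they meet at a point other than $(\lambda_k,0)$.
\end{theorem}

With this convention, $\cB_2^+$ is the branch denoted by $\cB_2^-$ in \cite{GHX}.

\begin{proof}[Proof of Theorem \ref{main3}]
For solutions, convergence in $\R\times X$ implies convergence in $C^\infty(\Sn)$, and hence in $C^\infty([-1,1])$. By Theorem \ref{main2}(1), the sets $\cS_j^\pm$ are therefore relatively open in the set of nonzero solutions. They partition that set, so they are also relatively closed in it.

The only trivial points of $\cS$ are the points $(\lambda_j,0)$. Along the local curve through $(\lambda_j,0)$, the equation shows that $u/\varepsilon\to C_j$ in $C^\infty([-1,1])$. The polynomial $C_j'$ has $j-1$ simple zeros in $(-1,1)$, and $C_j'(1)>0$. So the two half-curves lie in $\cS_j^+$ and $\cS_j^-$ respectively.

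It follows that $\cS_k^+\cup\cS_k^-\cup\{(\lambda_k,0)\}$ is open and closed in $\cS$, and that
\[
\cB_k^\pm\subset\cS_k^\pm\cup\{(\lambda_k,0)\}.
\]
The two continua meet only at $(\lambda_k,0)$. By Theorem \ref{dancer}, both are unbounded.

Let $k\ge3$. By Lemma \ref{pohozaev}, there is no nonzero solution with $\alpha=\frac1{n+1}$. Since $\alpha_k<\frac1{n+1}$, the connected set $\cB_k^\pm$ stays in the range $\alpha<\frac1{n+1}$. By Lemma \ref{compact}, it can be unbounded only if $\alpha\to0$ along a sequence of its points. So it contains a solution for every $\alpha\in(0,\alpha_k)$.

Let $k=2$ and consider a solution in $\cS_2^\pm$. Theorem \ref{known}(b) and (c) give $\alpha<\frac12$. Let $x_0$ be the zero of $u'$ and put $G=(1-x^2)u'$. By Theorem \ref{known}(a), $\int G=n\int xu=0$. So \eqref{parts} gives
\[
\pm\int uY=\pm\int(x-x_0)G>0 .
\]
By Lemma \ref{pohozaev}, we have $\alpha<\frac1{n+1}$ on $\cS_2^-$ and $\alpha>\frac1{n+1}$ on $\cS_2^+$. As before, $\cB_2^-$ extends to $\alpha=0$. On $\cB_2^+$ the parameter $\lambda$ is bounded, so $u$ is unbounded. Lemma \ref{compact} then shows that $\alpha\to\frac12$ along a sequence. Hence the parameters of the nonzero solutions on $\cB_2^+$ fill $(\frac1{n+1},\frac12)$.

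Finally, let $0<\alpha<\alpha_k$. We have found a solution in $\cS_2^-$ and one in each of the sets $\cS_j^\pm$ with $3\le j\le k$. These are $2k-3$ distinct solutions.
\end{proof}

\section{Discussion}

When $n$ is even, Theorem \ref{main2}(1) shows that the extremals of \eqref{optimal} satisfy $u'>0$ on $(0,1]$. They therefore lie in $\cS_2^+$, the class that contains the branch constructed in \cite{GHX}. The Pohozaev value $\frac1{n+1}$ and the Chang--Yang value $\frac12$ are the initial and final slopes of the single function $\Psi_n$.

The main question left open here is whether \eqref{optimal} holds on all of $\mathfrak L$ at every energy. Corollary \ref{small} proves this for small $s$, and \eqref{CY} shows that the two extremal problems have the same leading order as $s\to\infty$. Our rearrangement does not settle the question. It aligns the phases of all Fourier modes, including those that carry the center of mass, so it does not preserve $\mathfrak L$. In view of Theorem \ref{main1}, it would suffice to show that the maximizers on $\mathfrak L$ are even.

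Theorem \ref{main1} holds in all dimensions, but Theorems \ref{main2} and \ref{main3} depend on the differential expression \eqref{ode}. For odd $n$ the operator $P_n$ is nonlocal. Lemmas \ref{pohozaev} and \ref{compact} remain valid there, but we have no substitute for the zero count of Section 4.

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CY87} S.-Y. A. Chang and P. C. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987), 215--259.

\bibitem{CY95} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995), 171--212.

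\bibitem{CY97} S.-Y. A. Chang and P. C. Yang, On uniqueness of solutions of $n$-th order differential equations in conformal geometry, Math. Res. Lett. 4 (1997), 91--102.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{Da} E. N. Dancer, On the structure of solutions of non-linear eigenvalue problems, Indiana Univ. Math. J. 23 (1974), 1069--1076.

\bibitem{DET} J. Dolbeault, M. J. Esteban and G. Tarantello, Multiplicity results for the assigned Gauss curvature problem in $\R^2$, Nonlinear Anal. 70 (2009), 2870--2881.

\bibitem{El} U. Elias, Oscillation Theory of Two-Term Differential Equations, Kluwer, Dordrecht, 1997.

\bibitem{GHLWXY} C. Gui, Y. Hu, T. Li, J. Wei, Z. Xie and Z. Ye, Rigidity of a $Q$-curvature-type problem on $\mathbb S^N$ in every dimension $N\ge3$, arXiv:2610.11338.

\bibitem{GHX} C. Gui, Y. Hu and W. Xie, Improved Beckner's inequality for axially symmetric functions on $\mathbb S^4$, arXiv:2109.13390.

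\bibitem{GHX2} C. Gui, Y. Hu and W. Xie, Improved Beckner's inequality for axially symmetric functions on $\mathbb S^n$, arXiv:2109.13924.

\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$, arXiv:2608.13497.

\bibitem{GM} C. Gui and A. Moradifam, The sphere covering inequality and its applications, Invent. Math. 214 (2018), 1169--1204.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, Notes on the theory of series (XIX): A problem concerning majorants of Fourier series, Quart. J. Math. 6 (1935), 304--315.

\bibitem{JP} J. Julio-Batalla and J. Petean, Global bifurcation for Paneitz type equations and constant $Q$-curvature metrics, arXiv:2312.01226.

\bibitem{LS} E. Lenzmann and J. Sok, A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order, arXiv:1805.06294.

\bibitem{LWY} T. Li, J. Wei and Z. Ye, On sharp Beckner's inequality for axially symmetric functions on $\mathbb S^4$, arXiv:2212.04099.

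\bibitem{Lin} C.-S. Lin, Uniqueness of solutions to the mean field equations for the spherical Onsager vortex, Arch. Ration. Mech. Anal. 153 (2000), 153--176; Topological degree for mean field equations on $S^2$, Duke Math. J. 104 (2000), 501--536.

\bibitem{Mo} J. Moser, On a nonlinear problem in differential geometry, in: Dynamical Systems (Salvador, 1971), Academic Press, New York, 1973, 273--280.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.

\end{thebibliography}

\end{document}
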